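\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{obs}{Observation}[section]
\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\occ}{occ}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\id}{\mathrm{id}}

\title{Consecutive Patterns and Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Grouping the permutations of $\Sn$ by their descents, or by their peaks, produces a subalgebra of the group algebra. Kyle Petersen asked what separates these two patterns from others, such as $1324$. We show that a set of consecutive patterns can give a subalgebra only if it is very large. If the patterns have length $k$, none of them is increasing, and the number of occurrences gives a subalgebra for infinitely many $n$, then the set has at least $(k-1)!$ elements. Descents and peaks attain this bound. We then show that among all single patterns and all non-overlapping sets of patterns, of any length, only descents, ascents, peaks and valleys give subalgebras. This holds whether we record the number of occurrences or their positions. The proofs use the fact that the class averages of an idempotent are proportional to a character.
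\end{abstract}

\maketitle

\section{Introduction}
\subsection{Descents and peaks}
Let $\Sn$ denote the group of permutations of $[n]=\{1,\ldots,n\}$. Throughout, $k\geq 2$ and $\Pi$ is a nonempty proper subset of $\Sk$, whose elements we call \emph{patterns}. The $i$th \emph{window} of $\pi\in\Sn$ is the word $(\pi(i),\ldots,\pi(i+k-1))$, for $1\le i\le n-k+1$. We say that $\Pi$ \emph{occurs} at $i$ if this word has the same relative order as some pattern in $\Pi$. Write $\Occ(\pi)$ for the set of such $i$ and $\occ(\pi)$ for their number. Occurrences of
\[\{21\},\qquad \{12\},\qquad \{132,231\},\qquad \{213,312\}\]
are called \emph{descents}, \emph{ascents}, \emph{peaks} and \emph{valleys}. For instance, $(2,5,1,4,3)$ has two peaks and one valley.

We say that $\Pi$ \emph{gives an Eulerian algebra} for $\Sn$ if the sums of the permutations with a common value of $\occ$ span a subalgebra of $\mathbb{Q}[\Sn]$. It \emph{gives a position algebra} if the same is true for $\Occ$. Subalgebras need not contain the identity. Since $\Pi$ and $\Sk\setminus\Pi$ group permutations in the same way, we can always arrange that the increasing pattern $12\cdots k$ is not in $\Pi$.

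Descents give a position algebra by a theorem of Louis Solomon \cite{Sol}, and an Eulerian algebra by a theorem of Jean-Louis Loday \cite{Lod}. For peaks, the position algebra is due to Kathryn Nyman \cite{Nym}, and the Eulerian algebra to Manfred Schocker \cite{Sch}; see also \cite{ABN} and \cite{Pet2}. Peter Doyle and Dan Rockmore \cite{DR} found that \emph{turns}, meaning peaks and valleys together, give an Eulerian algebra. Matthieu Josuat-Verg\`es and Amy Pang \cite{JVP} placed that algebra in a larger family.

All of these algebras lie inside Solomon's, and all of these theorems are constructions. In the other direction there are individual counterexamples. Ira Gessel and Yan Zhuang \cite{GZ}, for instance, note that the joint numbers of peaks and descents do not give a subalgebra. At the end of \cite{Pet}, Petersen remarks that the pattern $1324$ does not give one either, and he asks what sets descents and peaks apart. We know of no earlier obstruction that applies to patterns of arbitrary length and shape. This paper provides one.

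\subsection{The obstruction}
Call $\delta=|\Pi|/k!$ the \emph{density} of $\Pi$. Let $a$ be the number of patterns in $\Pi$ of the form
\[(1,\ldots,s-1,\;k,\;s,\ldots,k-1),\qquad 1\le s\le k-1,\]
and let $b$ be the number of the form
\[(2,\ldots,s,\;1,\;s+1,\ldots,k),\qquad 2\le s\le k.\]
These are the patterns obtained from the increasing one by moving its largest or its smallest entry. For $0<\alpha<1$, let $K_\alpha\subset\Sn$ be the conjugacy class with $\lfloor\alpha n\rfloor$ fixed points and a single cycle on the remaining points.

\begin{thm}\label{thm:density}
Suppose that $\Pi$ does not contain the increasing pattern, and that it gives an Eulerian algebra for infinitely many $n$. Then there is an integer $r$, with $1\le r\le k$, such that:
\begin{enumerate}
\item[(i)] the mean of $\occ/n$ on $K_\alpha$ tends to $\delta(1-\alpha^r)$;
\item[(ii)] $\delta=(a+b)/(2r)$;
\item[(iii)] $a+b\geq 2$.
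\end{enumerate}
In particular, $|\Pi|\geq (k-1)!$.
\end{thm}

Part (ii) says that, given $r$, the size of $\Pi$ is determined by which of at most $2k-2$ special patterns it contains. The known examples look as follows.
\[
\begin{array}{l|cccc}
 & a & b & r & \delta\\ \hline
\text{descents} & 1 & 1 & 2 & 1/2\\
\text{peaks, or valleys} & 1 & 1 & 3 & 1/3\\
\text{turns} & 2 & 2 & 3 & 2/3
\end{array}
\]
Thus descents and peaks attain the bound $(k-1)!$. For them the limit in (i) is known from work of Jason Fulman \cite{Ful} and of Fulman, Gene Kim and Sangchul Lee \cite{FKL}. The theorem shows that its form is forced by the existence of the algebra.

\begin{cor}\label{cor:sparse}
In each of the following cases, $\Pi$ gives an Eulerian algebra for only finitely many $n$:
\begin{enumerate}
\item[(i)] either $\Pi$ or its complement has fewer than $(k-1)!/2$ elements;
\item[(ii)] two distinct occurrences of $\Pi$ always share fewer than $(k-1)/2$ entries.
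\end{enumerate}
\end{cor}

We say that $\Pi$ is \emph{non-overlapping} if two distinct occurrences of $\Pi$ in a permutation never share more than one entry. Descents and peaks are non-overlapping, and there are non-overlapping sets of every length.

\begin{thm}\label{thm:class}
Let $\Pi$ be a single pattern or a non-overlapping set of patterns. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Pi$ gives an Eulerian algebra for infinitely many $n$;
\item[(b)] $\Pi$ gives a position algebra for infinitely many $n$;
\item[(c)] $\Pi$ gives both algebras for every $n$;
\item[(d)] $\Pi$ is one of $\{21\}$, $\{12\}$, $\{132,231\}$, $\{213,312\}$.
\end{enumerate}
\end{thm}

For these sets, Petersen's question has a short answer. An algebra requires density at least $1/k$. A single pattern has density $1/k!$, which is enough only when $k=2$. A non-overlapping set has density at most $1/(2k-3)$, which is enough only when $k\le 3$. We do not obtain a classification of all sets of patterns. The large, overlapping sets that pass the tests of Theorem \ref{thm:density} are left undecided; see section \ref{sec:fut}.

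The idea of the proofs is as follows. A subalgebra contains idempotents, and the averages of an idempotent over conjugacy classes are proportional to a character. For permutations with many fixed points we can write these idempotents explicitly in terms of $\occ$. The averages of $\occ$ and its powers must then obey the identities and inequalities that characters obey. Class averages of pattern counts have been expanded in characters by Christian Gaetz and Christopher Ryba \cite{GR} and by Zachary Hamaker and Brendon Rhoades \cite{HR}, and we take that point of view from them. Section \ref{sec:idem} collects the tools. Theorem \ref{thm:density} is proved in section \ref{sec:eul}, and Corollary \ref{cor:sparse} and Theorem \ref{thm:class} in section \ref{sec:class}.

\section{Idempotents and conjugacy classes}\label{sec:idem}
\subsection{Definitions and observations}
We extend scalars to $\mathbb{C}$, and we identify a function $h:\Sn\to\mathbb{C}$ with $\sum_\pi h(\pi)\pi$. The product in the group algebra is written
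\[(g*h)(\pi)=\sum_{\sigma}g(\sigma)h(\sigma^{-1}\pi),\]
while $h^d$ always means a pointwise power. In this language, $\Pi$ gives an Eulerian algebra when the functions of $\occ$ are closed under $*$. The following is immediate from the formula for the product.

\begin{obs}\label{obs:left}
If $h(\pi)$ depends only on the entries $\pi(i)$ with $i\in I$, then so does $(g*h)(\pi)$, for any $g$.
\end{obs}

For each nonzero eigenvalue $\theta$ of $h$ in the regular representation, let $e_\theta$ be the projection onto the generalized eigenspace. We call the $e_\theta$ the \emph{spectral idempotents} of $h$. Each is a polynomial in $h$ under $*$, with no constant term. Hence $e_\theta$ belongs to every subalgebra that contains $h$, and $e_\theta=g*h=h*g$ for some $g$. The element $h-\sum\theta e_\theta$ is nilpotent.

Let $\overline{h}$ be the class function obtained by averaging $h$ over each conjugacy class. If $\chi^\lambda$ is the character of the irreducible module $V_\lambda$, then orthogonality gives
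\[\overline h=\frac1{n!}\sum_{\lambda\vdash n}\chi^\lambda(h)\chi^\lambda .\]
Nilpotent elements have trace zero, so
\begin{equation}\label{eq:spectral}
\overline h=\sum_\theta\theta\,\overline{e_\theta}.
\end{equation}
Evaluating at the identity, we find:

\begin{obs}\label{obs:exist}
If $h(\id)\neq0$, then $h$ has at least one spectral idempotent.
\end{obs}

Now let $e$ be a nonzero idempotent. The \emph{multiplicity} $c_\lambda=\chi^\lambda(e)$ is the rank of $e$ on $V_\lambda$, so it is a nonnegative integer. Therefore $e(\id)>0$, and
\begin{equation}\label{eq:psi}
\psi_e:=\frac{\overline e}{e(\id)}=\frac{\sum_\lambda c_\lambda\chi^\lambda}{\sum_\lambda c_\lambda\dim V_\lambda}
\end{equation}
is a normalized character. For a partition $\mu$, write $\mu[n]=(n-|\mu|,\mu_1,\mu_2,\ldots)$.

\begin{defn}
The \emph{level} of $e$ is the largest $|\mu|$ for which $c_{\mu[n]}\neq0$. A sequence of nonzero idempotents $e_n\in\mathbb{C}[\Sn]$, indexed by an infinite set of integers $n$, is \emph{stable} if its levels are bounded and each multiplicity $c_{\mu[n]}$ is independent of $n$.
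\end{defn}

For $D\le n$, let $\mathcal{P}_D$ be the span of all functions that depend only on the relative order of the entries in some set of $D$ positions. Multiplying on the right by a permutation just changes that set of positions, so $\mathcal{P}_D$ is a right ideal. In particular, it contains the spectral idempotents of each of its elements.

\begin{prp}\label{prp:stable}
For fixed $D$, every sequence of nonzero idempotents $e_n\in\mathcal{P}_D$ has a stable subsequence, of level at most $D$.
\end{prp}

\begin{proof}
The right ideal $\mathcal{P}_D$ is generated by the indicator functions of the $D!$ relative orders of the first $D$ entries. Each generator is fixed by the subgroup $\mathfrak{S}_{n-D}$ that permutes the other positions. By the branching rule, the subspace of $V_\lambda$ fixed by this subgroup has dimension at most $D!$, and it is zero unless $\lambda_1\geq n-D$. Now $c_\lambda$ is the multiplicity of $V_\lambda$ in $e_n*\mathbb{C}[\Sn]\subseteq\mathcal{P}_D$. So $c_\lambda\le (D!)^2$, and $c_\lambda=0$ unless $\lambda=\mu[n]$ with $|\mu|\le D$. Only finitely many lists of multiplicities are possible.
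\end{proof}

\subsection{Characters of stable sequences}
We use two classical facts. The first concerns character polynomials \cite[I.7, Example 14]{Mac}. Give the variable $z_i$ weight $i$. For each $\mu\vdash m$ there is a polynomial $X_\mu(z_1,\ldots,z_m)$ of weight $m$ such that, for $n\geq 2m$, the value $\chi^{\mu[n]}(\sigma)$ is obtained by setting $z_i$ equal to the number of $i$-cycles of $\sigma$. Its terms of weight exactly $m$ are
\begin{equation}\label{eq:top}
\sum_{\nu\vdash m}\chi^\mu(\nu)\prod_i\frac{z_i^{\nu_i}}{\nu_i!},
\end{equation}
where $\nu_i$ is the number of parts of $\nu$ equal to $i$.

The second fact concerns the contents $\gamma_1,\ldots,\gamma_m$ of the boxes of $\mu$. On $V_\mu$, the sum of all transpositions acts as $\sum\gamma_i$, and the sum of all $3$-cycles acts as $\sum\gamma_i^2-\binom m2$. These are the first two power sums of the Jucys--Murphy elements, up to a constant \cite{Juc}.

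Fix $\ell\in\{2,3\}$ and $L>3$. For a class function $\psi$, we write $\psi(\ell,L)$ for its value at a product of disjoint cycles of lengths $\ell$ and $L$, and $\psi(\ell+L)$ for its value at a single cycle of length $\ell+L$. All other points are fixed. Put
\[\Delta_\ell\psi=\psi(\ell,L)-\psi(\ell+L).\]

\begin{prp}\label{prp:char}
Let $(e_n)$ be a stable sequence of level $m\geq1$.
\begin{enumerate}
\item[(i)] For $0<\alpha<1$, we have $\psi_{e_n}(K_\alpha)\to\alpha^m$.
\item[(ii)] For fixed $L>\max(m,3)$, the limits $\kappa_\ell=\lim n^\ell\Delta_\ell\psi_{e_n}$ exist and do not depend on $L$.
\item[(iii)] These limits are real, and $\kappa_2^2\le \frac43m\kappa_3+2m^3$.
\end{enumerate}
\end{prp}

\begin{proof}
Write $c_\mu$ for the constant value of $c_{\mu[n]}$, and set $C=\sum_{\mu\vdash m}c_\mu\dim V_\mu>0$. By \eqref{eq:top}, the denominator of \eqref{eq:psi} is $Cn^m/m!+O(n^{m-1})$. On $K_\alpha$ we have $z_2=\cdots=z_m=0$ for large $n$, so the numerator is $C(\alpha n)^m/m!+O(n^{m-1})$. This gives (i).

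The two classes compared by $\Delta_\ell$ both have $z_1=n-\ell-L$. Among $z_2,\ldots,z_m$ they differ only in $z_\ell$, which is $1$ for the first class and $0$ for the second. If $m<\ell$, the difference is zero. Otherwise \eqref{eq:top} shows that the numerators differ by
\[\sum_{\mu\vdash m}c_\mu\,\chi^\mu(\ell,1^{m-\ell})\frac{n^{m-\ell}}{(m-\ell)!}+O(n^{m-\ell-1}).\]
Let $\langle\,\cdot\,\rangle$ denote the average over $\mu\vdash m$ with the nonnegative weights $c_\mu\dim V_\mu/C$. We obtain (ii), with
\[\kappa_\ell=\Big\langle \frac{m!}{(m-\ell)!}\,\frac{\chi^\mu(\ell,1^{m-\ell})}{\dim V_\mu}\Big\rangle .\]
There are $m!/(\ell\,(m-\ell)!)$ cycles of length $\ell$ in $\mathfrak{S}_m$. Hence
\[\kappa_2=2\Big\langle\sum\gamma_i\Big\rangle,\qquad \kappa_3=3\Big\langle\sum\gamma_i^2\Big\rangle-3\binom m2,\]
and these formulas are also correct when $m<\ell$. By the Cauchy--Schwarz inequality, $\langle\sum\gamma_i\rangle^2\le m\langle\sum\gamma_i^2\rangle$, and (iii) follows.
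\end{proof}

\subsection{Patterns on conjugacy classes}
In this subsection we assume that $\Pi$ does not contain the increasing pattern. Let $w_i$ be the indicator function of an occurrence at $i$, so that $\occ=\sum_i w_i$.

For $x,\alpha\in[0,1]$, form a random word of length $k$ with independent entries. Each entry equals $x$ with probability $\alpha$, and otherwise is uniform on $[0,1]$. The entries equal to $x$ are regarded as increasing from left to right. Let $p(x,\alpha)$ be the probability that the pattern of this word is in $\Pi$, and let
\[p(\alpha)=\int_0^1p(x,\alpha)\,dx.\]
Both are polynomials in $\alpha$. If exactly one entry differs from $x$, then it is the largest entry with probability $1-x$ and the smallest with probability $x$. Therefore
\begin{equation}\label{eq:p}
p(x,0)=\delta,\qquad p(x,1)=0,\qquad -\frac{\partial p}{\partial\alpha}(x,1)=a(1-x)+bx.
\end{equation}

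Much more general limit theorems than the next one appear in \cite{HR} and \cite{FK}. We include the short proof.

\begin{prp}\label{prp:lln}
Fix $0<\alpha<1$, and let $\sigma$ be uniform on $K_\alpha$. Then $\overline{w_i}(K_\alpha)=p(i/n,\alpha)+o(1)$ uniformly in $i$, and $\occ(\sigma)/n\to p(\alpha)$ in probability.
\end{prp}

\begin{proof}
Let $I$ be a set of at most $2k$ positions. The fixed points of $\sigma$ form a uniformly random set of size $\lfloor\alpha n\rfloor$. So, up to an error $o(1)$, the points of $I$ are fixed independently with probability $\alpha$. The probability that $\sigma$ sends a point of $I$ to a different point of $I$ is $O(1/n)$. Condition on this not happening, and on the set $J$ of points of $I$ that are moved. Conjugating by the permutations of $[n]\setminus I$ shows that the images of the points of $J$ form a uniformly random injective sequence in $[n]\setminus I$. None of these estimates depends on the location of $I$.

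Taking $I$ to be one window gives the first claim. Taking $I$ to be two disjoint windows shows that the mean of $w_iw_j$ is $p(i/n,\alpha)p(j/n,\alpha)+o(1)$. Thus the mean of $\occ/n$ tends to $p(\alpha)$ and its variance tends to $0$.
\end{proof}

Since $0\le\occ/n\le1$, the mean of $(\occ/n)^i$ on $K_\alpha$ tends to $p(\alpha)^i$ for each $i$. Finally, a window made of fixed points is increasing, which gives the following bound. Put $\alpha_0=1-1/(3k^2)$.

\begin{obs}\label{obs:small}
If $\sigma$ moves $t$ points, then $\occ(\sigma)\le kt$. In particular, if $\alpha_0<\alpha<1$ and $n$ is large, then $\occ\le n/(3k)$ on $K_\alpha$.
\end{obs}

\section{Eulerian algebras}\label{sec:eul}
Throughout this section $\Pi$ satisfies the hypotheses of Theorem \ref{thm:density}, and $n$ runs over the integers for which it gives an Eulerian algebra. We abbreviate $\occ$ to $f$.

\subsection{The first idempotent}
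We write $\iota_t$ for the identity of $\mathfrak{S}_t$. The direct sum $u\oplus v$ is the word $u$ followed by the word $v$, with the entries of $v$ increased by the length of $u$.

\begin{proof}[Proof of Theorem \ref{thm:density}, parts (i) and (ii)]
Let $h=f-\delta(n-k+1)$. This element lies in the Eulerian algebra and in $\mathcal{P}_k$, and its coefficients sum to zero. Since $f(\id)=0$, we have $h(\id)\neq0$. By Observation \ref{obs:exist}, $h$ has a spectral idempotent $e_n$. The coefficients of $e_n=g*h$ also sum to zero, so the trivial character has multiplicity zero in $e_n$. By Proposition \ref{prp:stable} we may assume that $(e_n)$ is stable, of level $r$ with $1\le r\le k$.

We know two things about $e_n$. It lies in the Eulerian algebra, so $e_n=\phi(f)$ for some function $\phi$ depending on $n$. By Observation \ref{obs:left}, it is also a sum of functions that each depend on a single window. We claim that this forces $\phi$ to be affine on the integers $0\le j\le n/(3k)$, once $n\geq 3k$.

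Choose $\rho\in\Pi$ and such an integer $j$. The permutation $\rho\oplus\cdots\oplus\rho\oplus\iota_k$, with $j$ copies of $\rho$, has at least $j$ occurrences. Delete its entries one at a time from the left until only $k$ remain. Each deletion destroys at most one occurrence, and at the end there are none. So there is a permutation $u$, of length at most $kj$, such that $u\oplus\iota_k$ has exactly $j$ occurrences. In the same way there is a permutation $v$, of length at most $k$, such that $\iota_k\oplus v$ has exactly one.

Padding with identities of suitable lengths gives four elements of $\Sn$,
\[\id,\qquad u\oplus\iota,\qquad \iota\oplus v,\qquad u\oplus\iota\oplus v.\]
At least $k$ positions separate $u$ from $v$, so no window meets both. The four permutations therefore have $0$, $j$, $1$ and $j+1$ occurrences. For the same reason, any function of a single window has the same total on the first and last of them as on the middle two. Hence
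\[\phi(0)+\phi(j+1)=\phi(j)+\phi(1),\]
which proves the claim. Thus there is a number $\theta_n$ such that
\[\frac{e_n(\pi)}{e_n(\id)}=1-\theta_n\frac{f(\pi)}n\qquad\text{whenever } f(\pi)\le\frac n{3k}.\]

Let $\alpha_0<\alpha<1$. By Observation \ref{obs:small}, we may average this equation over $K_\alpha$. Propositions \ref{prp:char}(i) and \ref{prp:lln} give
\[1-\theta_n\big(p(\alpha)+o(1)\big)\longrightarrow\alpha^r .\]
The polynomial $p$ is not zero, since $p(0)=\delta$. Choosing $\alpha$ with $p(\alpha)\ne0$, we see that $\theta_n$ has a limit $\theta$. Then $1-\theta p(\alpha)=\alpha^r$ on an interval, and hence identically. Setting $\alpha=0$ gives $\theta=1/\delta$, so
\begin{equation}\label{eq:law}
p(\alpha)=\delta(1-\alpha^r).
\end{equation}
This is (i). Differentiating at $\alpha=1$ and using \eqref{eq:p}, we get $(a+b)/2=r\delta$, which is (ii).
\end{proof}

\subsection{Higher idempotents}
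Part (ii) shows that $a+b>0$, so it remains to exclude $a+b=1$. The conditions found so far do not exclude it: the pattern $132$ satisfies both of them with $r=3$. We will use an idempotent of each degree in $f$.

Call $\sigma\in\Sn$ \emph{sparse} if the points that it moves lie between $k$ and $n-k+1$ and are at least $k$ apart. Let $i$ be a point moved by a sparse $\sigma$. It lies in $k$ windows, once in each of the $k$ places, and the other points of those windows are fixed. Since $|\sigma(i)-i|\geq k$, the entry $\sigma(i)$ is the largest in all of those windows or the smallest in all of them. Therefore
\begin{equation}\label{eq:sparse}
f(\sigma)=a\cdot\#\{\,i\mid\sigma(i)>i\,\}+b\cdot\#\{\,i\mid\sigma(i)<i\,\}.
\end{equation}

\begin{prp}\label{prp:higher}
Suppose that $a+b=1$, and let $d\geq1$. Every infinite set of the integers $n$ under consideration has an infinite subset on which there are a stable sequence of idempotents $e_{n,d}$ of level $dr$, and polynomials $q_{n,d}$ of degree at most $d$, such that
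\[\frac{e_{n,d}(\pi)}{e_{n,d}(\id)}=q_{n,d}\Big(\frac{f(\pi)}n\Big)\qquad\text{whenever } f(\pi)\le\frac n{3k},\]
and $q_{n,d}(y)\to(1-y/\delta)^d$ coefficientwise.
\end{prp}

\begin{proof}
Let $e$ be any spectral idempotent of the pointwise power $f^d$. It lies in $\mathcal{P}_{dk}$, it has the form $\phi(f)$, and it is a sum of functions that each depend on at most $d$ windows.

Let $0\le j\le n/(3k)$. For large $n$ we can choose $j+d+1$ disjoint transpositions whose product is sparse. Consider the $2^{d+1}$ permutations obtained by multiplying the first $j$ of them by a subset $S$ of the other $d+1$. By \eqref{eq:sparse}, the permutation belonging to $S$ has $j+|S|$ occurrences. Any $d$ windows contain at most $d$ of the points involved, so they miss one of the last $d+1$ transpositions altogether. The alternating sum of $e$ over these permutations therefore vanishes:
\[\sum_{s=0}^{d+1}(-1)^s\binom{d+1}s\phi(j+s)=0 .\]
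So $\phi$ agrees with a polynomial of degree at most $d$ on the integers $0\le j\le n/(3k)$.

Next we show that, for all large $n$, some spectral idempotent of $f^d$ has level at least $dr$. Suppose this fails for infinitely many $n$. For those $n$, equation \eqref{eq:spectral} and the character polynomials give a polynomial $Q_n$, of degree less than $dr$, such that
\[n^{-d}\,\overline{f^d}(K_\alpha)=Q_n\big(\lfloor\alpha n\rfloor/n\big)\]
whenever $n-\lfloor\alpha n\rfloor>dr$. The left side tends to $p(\alpha)^d$. Taking a divided difference at $dr+1$ values of $\alpha$ and letting $n\to\infty$, we find that the corresponding divided difference of $p^d$ is zero. But $p^d$ has degree exactly $dr$, by \eqref{eq:law}.

Choose $e_{n,d}$ of level at least $dr$, and pass to a stable subsequence, of level $m\geq dr$. Let $q_{n,d}$ be the polynomial given by the first part of the proof, normalized as in the statement. For $\alpha_0<\alpha<1$, the mean of $q_{n,d}(f/n)$ on $K_\alpha$ tends to $\alpha^m$.

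The coefficients of $q_{n,d}$ are bounded. Otherwise we could divide by the largest coefficient and pass to a limit. This would give a nonzero polynomial vanishing at $p(\alpha)$ for all $\alpha$ in an interval, which is impossible since $p$ is not constant. So along a further subsequence $q_{n,d}$ tends to a polynomial $q$ of degree at most $d$, and
\[q\big(\delta(1-\alpha^r)\big)=\alpha^m .\]
The left side has degree at most $dr$ in $\alpha$. Hence $m=dr$ and $q(y)=(1-y/\delta)^d$.
\end{proof}

We also need the first moments of the cyclic descent number. Write a uniformly random cycle on a given set of $t\geq2$ integers as a cyclic word. The points with $\sigma(i)<i$ are the cyclic descents of this word. Let $Y_t$ be their number. Reversing the word shows that $Y_t$ and $t-Y_t$ have the same distribution. So $Y_t$ has mean $t/2$ and third central moment $0$.

For $t\geq3$, each of the $t$ descent indicators has variance $1/4$. Neighboring indicators have covariance $1/6-1/4$, and the other pairs are independent. On the other hand, $Y_2=1$ always. Thus
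\begin{equation}\label{eq:var}
\operatorname{Var}(Y_2)=0,\qquad \operatorname{Var}(Y_t)=t/12\quad\text{for } t\geq3 .
\end{equation}
The exception at $t=2$ is the source of the contradiction below.

\begin{proof}[Proof of Theorem \ref{thm:density}, part (iii)]
Suppose that $a+b=1$. By a diagonal argument, there is one sequence of integers $n$ along which, for every $d$, the conclusion of Proposition \ref{prp:higher} holds from some point on. Let $\kappa_2(d)$ and $\kappa_3(d)$ be the numbers that Proposition \ref{prp:char} attaches to $(e_{n,d})$. We will show that they are polynomials in $d$, and find their leading terms.

Fix $d_0$ and $L>\max(d_0r,3)$, and let $\ell\in\{2,3\}$. On the two classes compared by $\Delta_\ell$ we have $f\le k(\ell+L)$, so Proposition \ref{prp:higher} applies to them for large $n$. Write $q_{n,d}(y)=\sum_iq_{n,d,i}\,y^i$. For $d\le d_0$ we get
\[\sum_{i=1}^dq_{n,d,i}\;n^{\ell-i}\Delta_\ell\overline{f^i}\longrightarrow\kappa_\ell(d).\]
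Here $q_{n,d,i}\to\binom di(-1/\delta)^i$, and this limit is nonzero for $i=d$. By induction on $d$, the limits
\[u_{\ell,i}=\lim n^{\ell-i}\Delta_\ell\overline{f^i}\]
exist for $i\le d_0$, and they satisfy
\begin{equation}\label{eq:kappa}
\kappa_\ell(d)=\sum_{i=1}^d\binom di\Big(-\frac1\delta\Big)^iu_{\ell,i}.
\end{equation}
This triangular system determines the $u_{\ell,i}$ from the $\kappa_\ell(d)$. So the $u_{\ell,i}$ do not depend on $L$ or $d_0$, and \eqref{eq:kappa} holds for all $d$.

Since $f$ is bounded on the two classes, $u_{\ell,i}=0$ for $i>\ell$. For $i=\ell$, the number $u_{\ell,\ell}$ is the limiting difference between the $\ell$th moments of $f$ on the two classes. A random element of either class is sparse with probability tending to $1$. Given their supports, its cycles are independent and uniform. So by \eqref{eq:sparse} and the symmetry of $Y_t$, the limiting distributions of $f$ are those of
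\[Y_\ell+Y_L\qquad\text{and}\qquad Y_{\ell+L},\]
where $Y_\ell$ and $Y_L$ are independent. These two variables have the same mean, and both have third central moment $0$. By \eqref{eq:var}, their variances differ by $-1/6$ when $\ell=2$, and are equal when $\ell=3$. Hence
\[u_{2,2}=-1/6,\qquad u_{3,3}=0 .\]

Now \eqref{eq:kappa} gives, as $d\to\infty$,
\[\kappa_2(d)=-\frac{d^2}{12\delta^2}+O(d),\qquad\kappa_3(d)=O(d^2).\]
Apply Proposition \ref{prp:char}(iii) with $m=dr$. Its left side grows like a positive multiple of $d^4$, while its right side is $O(d^3)$. This contradiction shows that $a+b\geq2$.

Together with (ii), this gives $\delta\geq1/r\geq1/k$. In other words, $|\Pi|\geq(k-1)!$.
\end{proof}

\section{Single patterns and non-overlapping sets}\label{sec:class}
\subsection{Overlaps}
The following upper bound on the density adapts the cyclic argument that Simon Blackburn \cite{Bla} gave for non-overlapping codes.

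\begin{prp}\label{prp:overlap}
Suppose that distinct occurrences of $\Pi$ in a permutation always start at least $s$ positions apart, where $2s-1\geq k$. Then $\delta\le1/(2s-1)$.
\end{prp}

\begin{proof}
Let $t=2s-1$. Take a uniformly random element of $\mathfrak{S}_t$ and repeat it periodically. Since $t\geq k$, each window of the periodic word has distinct entries, and its pattern is in $\Pi$ with probability $\delta$.

Suppose there were occurrences at two positions that differ modulo $t$. We may take these to be $i$ and $i'$ with $1\le i'-i\le s-1$. Consider the word formed by the union of the two windows. Equal letters never lie in a common window, so we can break ties between them without changing either pattern. This produces a permutation with two occurrences fewer than $s$ positions apart, contrary to our assumption. So each period contains at most one occurrence, and $t\delta\le1$.
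\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
Suppose that $\Pi$ gives an Eulerian algebra for infinitely many $n$. Apply Theorem \ref{thm:density}(ii) to whichever of $\Pi$ and its complement omits the increasing pattern. Both $\delta$ and $1-\delta$ are then positive multiples of $1/(2r)$, so both are at least $1/(2k)$. This rules out case (i).

In case (ii), let $s$ be the least distance between two occurrences. Then $s>(k+1)/2$. In particular $s\geq2$, so $\Pi$ omits the increasing pattern. Proposition \ref{prp:overlap} gives $\delta\le1/(2s-1)<1/k$, which contradicts Theorem \ref{thm:density}.
\end{proof}

\subsection{Position algebras}
A position algebra contains each $w_i$ separately, and so we can do without the higher idempotents.

\begin{prp}\label{prp:position}
Let $k\geq3$, and let $\Pi$ be a single pattern or a non-overlapping set. If $\Pi$ gives a position algebra for infinitely many $n$, then $\delta\geq1/k$.
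\end{prp}

\begin{proof}
Fix $0<x<1$, let $n$ be large, and put $i=\lfloor xn\rfloor$. The element $w_i-\delta$ lies in the position algebra and in $\mathcal{P}_k$. It is nonzero at the identity, because $0<\delta<1$. Let $e_n$ be one of its spectral idempotents. Then $e_n$ is a function of $\Occ$, it depends only on the entries of the $i$th window, and its coefficients sum to zero.

We first check that $e_n$ depends only on the pattern of the $i$th window. Suppose that the value $v>1$ is in this window and $v-1$ is not. Without changing the window, we may place $v-1$ at least $k$ positions away from $v$. Exchanging these two values then changes the pattern of no window, so it does not change $e_n$. By repeating such exchanges, we can reduce the entries of the window to $1,\ldots,k$.

Next we show that $e_n$ depends only on $w_i$. It is enough to extend each $\tau\in\Sk$ to a permutation whose $i$th window has pattern $\tau$, in such a way that $\Occ\setminus\{i\}$ is the same for all $\tau$. We build words of distinct real numbers and standardize them at the end.

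If $\Pi$ is a single pattern, we extend the window to the right one entry at a time. The new entry can be larger than all the earlier ones or smaller than all of them. These two choices give the new window different patterns, so one of them creates no occurrence. We do the same on the left. The result has $\Occ\setminus\{i\}=\emptyset$.

If $\Pi$ is non-overlapping, we create occurrences at $i\pm(k-1)$, $i\pm2(k-1),\ldots$, as far as they fit. This is possible because each new window shares just one entry with the word built so far. The remaining entries are arbitrary. Every other starting position except $i$ is within $k-2$ of an occurrence that we created, so it is not an occurrence. Again $\Occ\setminus\{i\}$ does not depend on $\tau$.

Thus $e_n$ is a function of $w_i$ whose coefficients sum to zero, so it is a multiple of $w_i-\delta$. This conclusion is unchanged if we replace $\Pi$ by its complement. For the next computation we may therefore assume that the increasing pattern is omitted. Then $\psi_{e_n}=1-\overline{w_i}/\delta$. Pass to a stable subsequence, of level $r(x)\in\{1,\ldots,k\}$. Propositions \ref{prp:char}(i) and \ref{prp:lln} give
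\[p(x,\alpha)=\delta\big(1-\alpha^{r(x)}\big).\]
Differentiating at $\alpha=1$ and using \eqref{eq:p}, we get
\[a(1-x)+bx=\delta\,r(x)\qquad\text{for all } 0<x<1.\]
The right side takes only finitely many values. Hence $a=b$, and $\delta=a/r$ for some $r\le k$. So the densities of the set and of its complement are both positive multiples of $1/r$, and both are at least $1/k$.
\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{thm:class}]
Descents and peaks give both algebras for every $n$, by the theorems of Solomon, Loday, Nyman and Schocker quoted in the introduction. Ascents group permutations in the same way as descents. Conjugation by $(n,n-1,\ldots,1)$ is an automorphism of the group algebra that exchanges peaks with valleys and reflects their positions. So (d) implies (c), and (c) clearly implies (a) and (b).

Now assume (a) or (b). If $k=2$, then $\Pi$ is $\{12\}$ or $\{21\}$. So let $k\geq3$.

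Suppose first that $\Pi$ is a single pattern. Then $\delta=1/k!<1/k$. Proposition \ref{prp:position} rules out (b), and Theorem \ref{thm:density} rules out (a) unless the pattern is increasing. In that case we apply Theorem \ref{thm:density}(ii) to the complement, which has $a=b=k-1$. We get
\[1-\frac1{k!}=\frac{k-1}r\qquad\text{with } r\le k.\]
The left side is less than $1$, so $r=k$. But then $k!=k$, which is false for $k\geq 3$.

Suppose next that $\Pi$ is non-overlapping. A monotone pattern can overlap itself in $k-1\geq2$ entries, so $\Pi$ contains neither monotone pattern. Theorem \ref{thm:density} or Proposition \ref{prp:position} bounds $\delta$ from below, and Proposition \ref{prp:overlap} with $s=k-1$ bounds it from above:
\[\frac1k\le\delta\le\frac1{2k-3}.\]
Hence $k=3$ and $|\Pi|=2$. The set cannot consist of a peak pattern and a valley pattern. Indeed, a peak $y_1<y_2>y_3$ can be followed by an entry $y_4>y_3$ on either side of $y_2$, and this would give two occurrences sharing two entries. Therefore $\Pi$ is $\{132,231\}$ or $\{213,312\}$.
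\end{proof}

\section{Future work}\label{sec:fut}
We conjecture that descents, peaks, valleys, turns and their complements are the only sets of patterns that give an Eulerian algebra for infinitely many $n$. Theorem \ref{thm:density} does not prove this. For example, $\{132,213\}$ satisfies all three of its conclusions with $r=3$. Our method sees an algebra only through its traces, so it cannot detect nilpotent elements. A complete classification may need to control those as well.

For position algebras we have treated only single patterns and non-overlapping sets. For a general set, the occurrences near a window can reveal more about that window than $w_i$ does, and the idempotent in Proposition \ref{prp:position} need not be a multiple of $w_i-\delta$.

One can also count occurrences around a circle, or in signed permutations. The cyclic and augmented descent algebras studied in \cite{Pet} arise in these two ways. It would be interesting to know whether they are as isolated as their linear counterparts.

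\end{document}
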